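\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{conrem}[theorem]{Concluding Remarks}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Aut}{{\rm Aut}}

\title[Free automorphism groups and isolated points]{Free automorphism groups
of countable structures are countable: a proof by isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Evans asked whether an uncountable free group can be the automorphism group of
a countable structure. Shelah \cite{Sh03} showed that it cannot; the free
abelian case is due to Solecki \cite{So99}. The result also follows from an
older theorem of Dudley \cite{Du61}, that homomorphisms from completely
metrizable groups to discrete free groups are continuous. Dudley's argument,
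presented in \cite{Ro09} and generalized in \cite{CC19}, is the simplest
earlier proof known to me. It constructs an infinite nested product
$d_0(d_1(\cdots)^{m_1})^{m_0}$ by choosing ever smaller elements and ever
larger exponents. The proof below keeps the equations behind this product, but
has a single fixed exponent and does not construct a solution.

\begin{theorem}[Shelah]
\label{main}
No countable structure has an uncountable free group as its automorphism group.
\end{theorem}

We consider one system of equations. Proposition \ref{top} says that in an
automorphism group it has a solution which is not eventually trivial.
Proposition \ref{alg} says that in a free group it has none, provided the
coefficients are short. The only theorem we quote is the following case of
Baire's theorem \cite[8.4]{Ke95}: \emph{a nonempty countable completely
metrizable space has an isolated point}. (Otherwise its singletons would be
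countably many closed nowhere dense sets covering it.)

\begin{notation}
\begin{enumerate}
\item $G$ is a group with identity $e$. We write
${\mathbf b}=\langle b_0,b_1,\dots\rangle$ for a member of $G^\omega$, and say
that ${\mathbf b}$ \emph{terminates} if $b_n=e$ for all large $n$.
\item For $D\subseteq G$ let
\[S(D)=\{{\mathbf b}\in G^\omega:\ b_n\in D\,b_{n+1}^{4}\mbox{ for all }
n<\omega\}.\]
\item If $G$ is free on a given basis, $|g|$ is the length of the reduced word
for $g$.
\item \emph{Polish} means separable and completely metrizable. Products carry
the product topology.
\end{enumerate}
\end{notation}

\begin{proposition}
\label{top}
\begin{enumerate}
\item The automorphism group of a countable structure ${\mathbb A}$ is a Polish
group.
\item Let $G$ be a completely metrizable topological group, let $d_i\to e$ with
all $d_i\neq e$, and put $D=\{e\}\cup\{d_i:i<\omega\}$. Then some member of
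$S(D)$ does not terminate.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)\quad This is standard. Give the universe $A$ the discrete topology. Then
$A^A$ is Polish, and composition is continuous because $(fh)(a)$ is determined
by the two values $h(a)$ and $f(h(a))$. Identify an automorphism $g$ with the
pair $(g,g^{-1})$. Then $\Aut({\mathbb A})$ consists of the pairs
$(f,h)\in A^A\times A^A$ such that $fh=hf={\rm id}$ and $f$ preserves each
symbol of the language at each tuple. These are closed conditions, so
$\Aut({\mathbb A})$ is Polish. Its operations $(f,h)(f',h')=(ff',h'h)$ and
$(f,h)^{-1}=(h,f)$ are continuous.

\smallskip
\noindent (2)\quad Since $D$ is compact, $S=S(D)$ is closed in $G^\omega$, and
hence completely metrizable. It contains
${\mathbf e}=\langle e,e,\dots\rangle$. Suppose that all its members terminate.
By downward induction their terms lie in the countable group generated by $D$,
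so $S$ is countable and has an isolated point.

If ${\mathbf b}$ is isolated in $S$, then so is its shift
$\langle b_1,b_2,\dots\rangle$. Indeed, write $b_0=d\,b_1^4$ with $d\in D$. Then
\[\langle c_0,c_1,\dots\rangle\longmapsto
\langle d\,c_0^4,\,c_0,\,c_1,\dots\rangle\]
is a continuous map from $S$ to $S$, and the preimage of the open set
$\{{\mathbf b}\}$ consists of the shift alone.

Finitely many shifts take our isolated point to ${\mathbf e}$, so ${\mathbf e}$
is isolated. But the points $\langle d_i,e,e,\dots\rangle$ of $S$ differ from
${\mathbf e}$ and converge to it, a contradiction.
\end{proof}

\begin{proposition}
\label{alg}
If $G$ is free and $|d|\le 2$ for all $d\in D$, then every member of $S(D)$
terminates.
\end{proposition}

\begin{proof}
The reduced word for $g\neq e$ has the form $uvu^{-1}$ with $v$ nonempty and
cyclically reduced. Then $uv^4u^{-1}$ is reduced too, so $|g^4|\ge |g|+3$.
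Hence, for ${\mathbf b}\in S(D)$,
\[b_{n+1}\neq e\quad\Longrightarrow\quad
|b_n|\ \ge\ |b_{n+1}^4|-2\ >\ |b_{n+1}|.\]
Thus $b_n\neq e$ implies $|b_0|>|b_1|>\dots>|b_n|>0$, and so $n<|b_0|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the Polish group $G=\Aut({\mathbb A})$ is uncountable and free.
Its basis $X$ is uncountable, while discrete subsets of a separable metric
space are countable. So some $x\in X$ is the limit of a sequence of elements
$x_i\in X\setminus\{x\}$. The elements $d_i=x^{-1}x_i$ have length $2$ and
converge to $e$. For $D=\{e\}\cup\{d_i:i<\omega\}$, Propositions \ref{top}(2)
and \ref{alg} contradict each other.
\end{proof}

\begin{conrem}
\begin{enumerate}
\item[(A)] Several ingredients are old. Equations of the form
$b_n=d_nb_{n+1}^{m_n}$ go back to Higman \cite{Hi52} and Dudley \cite{Du61},
with an abelian precursor in Specker \cite{Sp50}. Setting them against the
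growth of length under powers is Dudley's idea. In \cite{Sh03} one also finds
these equations, coefficients obtained as quotients of nearby elements, and the
division into two propositions. Baire's theorem is used there as well, but to
select the exponents, after solvability has been proved by approximation.

\item[(B)] Two things are done differently here, and I have not found them in
earlier proofs of the theorem.
\begin{enumerate}
\item[(a)] The coefficient at each step may be any member of the compact set
$D$, including $e$. The solutions then form a closed set invariant under the
shift, and the isolated point argument applies to that set. In Dudley's method
(see \cite[\S2]{CC19}, or \cite{CCK26} for a recent use) one chooses the
coefficients recursively, forms a doubly indexed family of finite nested
products, and arranges that every row is Cauchy. All of this is gone, and
completeness enters only through Baire's theorem.
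\item[(b)] The coefficients are taken from $X^{-1}X$, so they have bounded
length and the exponent $4$ serves at every step. A descending sequence of
natural numbers then replaces the diagonal choice of exponents in
\cite{Du61,CC19}, the generic choice in \cite{Sh03}, and the unbounded family
of exponent sequences in \cite{PS17}.
\end{enumerate}
Dudley's theorem and the theorems of \cite{CC19,PS17} say more than Theorem
\ref{main}; the comparison concerns the work needed for Theorem \ref{main}.

\item[(C)] We used only that $\Aut({\mathbb A})$ is Polish, so the proof shows
that no uncountable Polish group is free (see \cite{Du61,Sh11}). It covers free
abelian groups too. There, with $|g|$ the sum of the absolute values of the
coordinates of $g$, we have $|g^4|=4|g|\ge|g|+3$ for $g\neq e$.

\item[(D)] A second use of Baire's theorem removes separability, and gives
Dudley's corollary that every completely metrizable group topology on a free
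group $G$ is discrete. For some $r$ the set $B=\{g:|g|\le r\}$ is dense in a
nonempty open set $U$. If $G$ is not discrete, it has no isolated points, so
any $x\in B\cap U$ is a limit of elements $x_i\in B\setminus\{x\}$. The
elements $d_i=x^{-1}x_i$ have length at most $2r$. Now replace the exponent $4$
by $2r+2$. The proof of Proposition \ref{top}(2) is unchanged, and that of
Proposition \ref{alg} applies because $|g^{2r+2}|\ge |g|+2r+1$ for $g\neq e$.
\end{enumerate}
\end{conrem}

\begin{thebibliography}{99}

\bibitem{CC19}
G.~R. Conner and S.~M. Corson, \emph{A note on automatic continuity},
Proc. Amer. Math. Soc. \textbf{147} (2019), 1255--1268.

\bibitem{CCK26}
G.~R. Conner, S.~M. Corson and C.~Kent, \emph{Homomorphisms from topological
groups to inverse limits}, preprint (2026), arXiv:2607.01411.

\bibitem{Du61}
R.~M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. \textbf{28}
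(1961), 587--594.

\bibitem{Hi52}
G.~Higman, \emph{Unrestricted free products, and varieties of topological
groups}, J. London Math. Soc. \textbf{27} (1952), 73--81.

\bibitem{Ke95}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in
Mathematics 156, Springer, 1995.

\bibitem{PS17}
G.~Paolini and S.~Shelah, \emph{No uncountable Polish group can be a
right-angled Artin group}, Axioms \textbf{6} (2017), no.~2, article 13.

\bibitem{Ro09}
C.~Rosendal, \emph{Automatic continuity of group homomorphisms},
Bull. Symbolic Logic \textbf{15} (2009), 184--214.

\bibitem{Sh03}
S.~Shelah, \emph{A countable structure does not have a free uncountable
automorphism group}, Bull. London Math. Soc. \textbf{35} (2003), 1--7;
arXiv:math/0010305.

\bibitem{Sh11}
S.~Shelah, \emph{Polish algebras, shy from freedom}, Israel J. Math.
\textbf{181} (2011), 477--507.

\bibitem{So99}
S.~Solecki, \emph{Polish group topologies}, in: Sets and Proofs, London Math.
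Soc. Lecture Note Ser. 258, Cambridge University Press, 1999.

\bibitem{Sp50}
E.~Specker, \emph{Additive Gruppen von Folgen ganzer Zahlen},
Portugaliae Math. \textbf{9} (1950), 131--140.

\end{thebibliography}

\end{document}
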